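\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title[Roichman's Inequality for Brauer Characters]{Roichman's Inequality
for Brauer Characters: Character Ratios, Jordan Blocks, and Cyclic Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
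\subjclass[2020]{Primary 20C30, 20C20; Secondary 05E10, 05E05}
\keywords{Brauer characters, symmetric groups, character ratios, cyclic
induction, Schur positivity, projective modules}

\begin{document}
\begin{abstract}
We prove that Roichman's bound for the characters of the symmetric groups
holds for all irreducible Brauer characters, uniformly in the
characteristic. There is an absolute constant $c>0$ such that
\[
 |\varphi(g)|\le\varphi(1)\exp(-crs/n)
\]
whenever $n\ge5$, $\varphi$ is an irreducible $p$-Brauer character of $S_n$
of level $r$, and $g$ is a $p$-regular permutation moving $s$ letters.
If $g$ has order $p$, the same expression bounds the number of its Jordan
blocks of size less than $p$. For levels $n^{o(1)}$ we also obtain the
Fomin--Lulov exponent. The proofs use only the triangular shape and the
block structure of the decomposition matrix.

We give applications for large $n$ and every prime $p\nmid n$. An $n$-cycle
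has all $n$th roots of unity as eigenvalues, with asymptotically equal
multiplicities, on every simple module of dimension at least $n$. The
Schur-positive Boolean sums classified by Oh and the Ramanujan-square
function are characteristics of projective $\mathbb Z_pS_n$-modules.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
The multiplicity of an eigenvalue of an $n$-cycle on a simple $S_n$-module
is a weighted average of character values on the cycle types $(d^{n/d})$.
Over $\mathbb C$, character estimates show that the identity class dominates
such averages. This mechanism underlies Swanson's extension \cite{Swanson}
of Klyachko's theorem \cite{Klyachko}, and the proofs by Hou \cite{Hou} and
Oh \cite{Oh} of the positivity conjectures in \cite{Sundaram,SS}.
The estimates rest on the hook-length formula and the Murnaghan--Nakayama
rule. No such formulas are known in positive characteristic, where even the
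dimensions of the simple modules are an open problem. We prove that a
uniform estimate, valid for all simple modules and all $p$-regular classes,
holds nevertheless.

Let $\kk$ be an algebraically closed field of characteristic $p>0$. The
simple $\kk S_n$-modules are James's modules $D^\lambda$, indexed by the
$p$-regular partitions of $n$. The \emph{level} of a simple module $V$ is
\[
 r(V)\coloneqq\min\{n-\lambda_1:
 V\cong D^\lambda\text{ or }V\otimes\sgn\cong D^\lambda\}.
\]
Thus $r(V)=0$ exactly when $\dim V=1$, and $\dim V\le n^{r(V)}$.
Write $\varphi_V$ for the Brauer character of $V$ and $s(g)$ for the number
of letters moved by $g$. For $p$-regular $g$, put
\[
 R_V(g)\coloneqq|\varphi_V(g)|/\dim V.
\]

In Theorem~\ref{thm:main}, we prove that there is an absolute constant
$c>0$ such that, for every prime $p$, every $n\ge5$, every simple
$\kk S_n$-module $V$, and every $p$-regular $g\in S_n$,
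\begin{equation}\label{eq:intro-main}
 R_V(g)\le\exp\Bigl(-c\,\frac{r(V)\,s(g)}{n}\Bigr).
\end{equation}
For $p>n$ one has $r(D^\lambda)=n-\max\{\lambda_1,\lambda_1'\}$, and
\eqref{eq:intro-main} is a restatement of Roichman's theorem
\cite{Roichman}. The value of a two-row character at a transposition shows
that the exponent is then best possible up to the constant.
Theorem~\ref{thm:unipotent} is the unipotent counterpart: if $g$ has order
$p$, then
\begin{equation}\label{eq:intro-jordan}
 \frac{\#\{\text{Jordan blocks of $g$ on $V$ of size less than }p\}}{\dim V}
 \le\exp\Bigl(-c\,\frac{r(V)\,s(g)}{n}\Bigr).
\end{equation}

For small level we obtain a power saving (Corollary~\ref{cor:low}). If both
$r(V)$ and the number of fixed points of $g$ are at most
$n^{1-\varepsilon}$, then $|\varphi_V(g)|\le(\dim V)^{1-\varepsilon/3}$ for
$n\ge n_0(\varepsilon)$. If $r(V)=n^{o(1)}$ and $g$ has type $(d^{n/d})$,
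then
\begin{equation}\label{eq:intro-FL}
 |\varphi_V(g)|\le(\dim V)^{1/d+o(1)}.
\end{equation}
This is the exponent found by Fomin and Lulov \cite{FL} in characteristic
zero.

These bounds carry the theory of cyclic induction to positive
characteristic. Let $n$ be large and $p\nmid n$. By
Corollary~\ref{cor:eigenvalues}, an $n$-cycle has every $n$th root of unity
as an eigenvalue on a simple module $V$ if and only if $\dim V\ge n$, and
each multiplicity is then $(1+O(n^{-1/3}))\dim V/n$. This is the modular
form of Swanson's theorem. By Corollary~\ref{cor:boolean}, the Boolean sums
and the Ramanujan-square function that are shown to be Schur-positive in
\cite{Oh} are characteristics of projective $\mathbb Z_pS_n$-modules.
For all $p$ and $n\ge5$, we also show that a tensor power of $V$ of degree
$O(n\log n/r(V))$ has every simple module as a composition factor
(Corollary~\ref{cor:tensor}).

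For ordinary characters, Roichman's bound has been sharpened by Larsen and
Shalev \cite{LS} and by F\'eray and \'Sniady \cite{FS}, among others. We know
of no earlier bound of this kind for Brauer characters of $S_n$. The closest
modular results concern dimensions and existence. James \cite{James83} and
Kleshchev, Morotti, and Tiep \cite{KMT} bound $\dim D^\lambda$ from below.
Kleshchev, Larsen, and Tiep \cite{KLT} compare the level with a rank defined
by commuting cycles; we use such a rank, and Lemma~\ref{lem:comparison} is a
variant of their results. Kleshchev and Zalesski \cite{KZ} study the minimal
polynomials of elements of order $p$, and Bryant and Johnson \cite{BJ} prove
a modular version of Klyachko's theorem.

The proof of \eqref{eq:intro-main} has three parts. Modules of level at most
a small multiple of $n$ are compared with an induced module of nearly the
same dimension. For the other modules, the difficulty is to exclude the
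possibility that a $3$-cycle acts trivially on almost all of $V$. Here we
replace the orthogonality relations by an averaging inequality for
subspaces, proved by the familiar argument that an irreducible object is
semistable (compare \cite{FW}). That inequality supplies the independence
needed for the recursion in the Lov\'asz local lemma for subspaces of
Ambainis, Kempe, and Sattath \cite{AKS}. Finally, long cycles are cut into
shorter ones by combining a Newton identity with the distribution of hooks
into $p$-blocks.

We do not compute the constants, and we do not obtain \eqref{eq:intro-FL}
for large levels. Throughout, $c$ and $C$ are positive absolute constants
that may change from line to line, and ``large'' means larger than an
absolute constant. None of these constants depends on $p$.

Section~\ref{sec:weights} introduces the weight distribution and the
averaging inequality. Section~\ref{sec:low} treats long first rows, and
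Section~\ref{sec:fixed} bounds fixed spaces. Section~\ref{sec:main} proves
\eqref{eq:intro-main} and \eqref{eq:intro-jordan}.
Section~\ref{sec:applications} contains the applications, and
Section~\ref{sec:questions} states two open problems.

\section{Simple modules, weights, and averaging}\label{sec:weights}

\subsection{Simple modules}
Let $S^\lambda\subseteq M^\lambda$ be the Specht and permutation modules,
with the bilinear form for which the tabloids are orthonormal. We use the
following standard facts \cite{James,JK,Navarro}.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item Every composition factor of $S^\lambda$ or $M^\lambda$ is some $D^\mu$
with $\mu\trianglerighteq\lambda$. If $\lambda$ is $p$-regular, then
$D^\lambda$ occurs once in each.
\item The Specht lattice over $\mathbb Z_{(p)}$ is
$S^\lambda_{\mathbb Q}\cap M^\lambda_{\mathbb Z_{(p)}}$. The module
$D^\lambda$ is the quotient of $S^\lambda$ by the radical of the form, and
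it is self-dual.
\item If the simple module $V$ and the ordinary character $\chi^\mu$ lie in
different $p$-blocks, then $\sum_g\varphi_V(g)\chi^\mu(g)=0$, where $g$ runs
over the $p$-regular elements. Partitions in the same block have the same
multiset of contents modulo $p$.
\end{enumerate}

We call a one-dimensional module \emph{linear}. Composition factors are
always counted with multiplicity. Suppose that a $p$-regular $g$ preserves
disjoint sets $B_1,\ldots,B_m$ and induces $g_i$ on $B_i$. Bounding the
contribution of the other letters trivially gives
\begin{equation}\label{eq:restriction}
 |\varphi_V(g)|\le\sum_{E}\prod_{i=1}^m|\varphi_{E_i}(g_i)|,
\end{equation}
where $E=E_1\boxtimes\cdots\boxtimes E_m$ runs over the composition factors
of the restriction of $V$ to $S_{B_1}\times\cdots\times S_{B_m}$.

\subsection{The weight distribution}
Put $q\coloneqq3$ if $p\ne3$, and $q\coloneqq5$ if $p=3$. Let
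$N\coloneqq\lfloor n/q\rfloor$; note that $N\ge n/6$ for $n\ge30$. Choose
disjoint $q$-cycles $t_1,\ldots,t_N$ and a primitive $q$th root of unity
$\eta\in\kk$. A module $V$ is the direct sum of its \emph{weight spaces}
$V_w$, $w\in(\mathbb Z/q)^N$, where $t_i$ acts on $V_w$ by $\eta^{w_i}$.
We regard $w$ as a random vector with
\[
 \PP(w)\coloneqq\dim V_w/\dim V.
\]
This distribution is invariant under permuting the coordinates and under
changing the sign of any one coordinate, since these operations are induced
by conjugation. Let $Z$ be the number of nonzero coordinates, and put
\[
 a_j\coloneqq\PP(w_1=\cdots=w_j=0)\qquad(0\le j\le N).
\]
Thus $a_j\dim V$ is the dimension of the common fixed space of any $j$
disjoint $q$-cycles.

\begin{lemma}\label{lem:linear}
For disjoint sets $B_i$, the linear composition factors of the restriction
of $V$ to $\prod_iS_{B_i}$ have total dimension at most $a_j\dim V$, where
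$j=\sum_i\lfloor|B_i|/q\rfloor$.
\end{lemma}

\begin{proof}
The subgroup contains $j$ disjoint $q$-cycles. They are even, so they act
trivially on linear modules. Taking fixed points of a $q$-group is exact.
\end{proof}

\begin{lemma}\label{lem:coincidence}
Let $N\ge2$, let $\Omega\subseteq[N]$ have at least $N-u$ elements, and let
$\pi:\Omega\to[N]$ be an injection without fixed points. Then
\[
 \PP\bigl(w\ne0\text{ and }w_{\pi(i)}=w_i\text{ for all }i\in\Omega\bigr)
 \le C(u+\log N)/N.
\]
\end{lemma}

\begin{proof}
Condition on $Z=z\ge1$. The support of $w$ is a uniform $z$-subset. Choose
$i$ uniformly from it. On the event in question, either $i\notin\Omega$ or
$\pi(i)$ lies in the support. The conditional probability is therefore at
most $(u+z)/N$.

At least $z-u$ of the pairs $\{i,\pi(i)\}$ have $w_i\ne0$. Each pair meets at
most two others, so at least $(z-u)/3$ of them are pairwise disjoint. The
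signs of the coordinates are independent and uniform, so the conditional
probability is also at most $2^{-(z-u)/3}$. Use the first bound when
$z\le u+3\log_2N$ and the second otherwise.
\end{proof}

\subsection{An averaging inequality}

\begin{lemma}\label{lem:averaging}
Let $V$ be a simple module for a finite group $G$ over any field. For all
subspaces $U,W\subseteq V$,
\[
 \frac1{|G|}\sum_{x\in G}\dim(U\cap xW)\le\frac{\dim U\,\dim W}{\dim V}.
\]
\end{lemma}

\begin{proof}
Fix $W$, and let $f(U)$ be the left side minus the right side. The function
$f$ is $G$-invariant and satisfies
\[
 f(U+U')+f(U\cap U')\ge f(U)+f(U').
\]
Hence a sum of two maximizers is a maximizer. The largest maximizer is a
submodule, so it is $0$ or $V$. Both have $f=0$.
\end{proof}

If $U\ne0$ is stable under $S_X$ and $t\in S_X$ is a $u$-cycle, put
\[
 \delta_u(U)\coloneqq\dim\,(1-t)U/\dim U.
\]
The next statement controls this quantity for every such subspace of a
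simple module, however small its dimension.

\begin{corollary}\label{cor:submodule}
Let $V$ be a simple $\kk S_n$-module, let $0\ne U\subseteq V$ be stable under
$S_X$, and let $2\le u\le|X|$. With $\theta\coloneqq\binom{|X|}u/\binom nu$,
\[
 \delta_u(V)-(1-\theta)\le\delta_u(U)\le\delta_u(V)/\theta.
\]
\end{corollary}

\begin{proof}
A uniform conjugate of $t$ lies in $S_X$ with probability $\theta$. Apply
Lemma~\ref{lem:averaging} with $W$ equal to the image and then the kernel of
$1-t$ on $V$. This gives $\theta\delta_u(U)\le\delta_u(V)$ and
$\theta(1-\delta_u(U))\le1-\delta_u(V)$.
\end{proof}

\section{Long first rows}\label{sec:low}

In this section, $\lambda=(n-r,\nu)$ is $p$-regular and $1\le r\le n/30$.
Put
\[
 V\coloneqq D^\lambda,\qquad d_\nu\coloneqq\dim D^\nu,\qquad
 I\coloneqq\Ind_{S_r\times S_{n-r}}^{S_n}(D^\nu\boxtimes\kk).
\]
The module $I$ is a direct sum of subspaces of dimension $d_\nu$, which are
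indexed by the $r$-subsets of $[n]$ and permuted accordingly. The unknown
number $d_\nu$ will cancel from our estimates.

\subsection{Comparison with an induced module}

\begin{lemma}\label{lem:comparison}
The module $V$ is a composition factor of $I$. Its weight spaces with $Z=r$
have total dimension at least $(q-1)^r\binom Nrd_\nu$. In particular,
\begin{equation}\label{eq:dimension}
 \Bigl(\frac n{3r}\Bigr)^rd_\nu\le2^r\binom Nrd_\nu
 \le\dim V\le\binom nrd_\nu.
\end{equation}
\end{lemma}

\begin{proof}
Since $M^\lambda=\Ind(M^\nu\boxtimes\kk)$, the module $V$ is a composition
factor of $\Ind(D^\tau\boxtimes\kk)$ for some $\tau\trianglerighteq\nu$. The
latter is a subquotient of $M^{(n-r,\tau)}$, so
$\lambda\trianglerighteq(n-r,\tau)$. Hence $\tau=\nu$.

Put $e_i\coloneqq1-q^{-1}\sum_{j=0}^{q-1}t_i^j$ and
$e\coloneqq e_1\cdots e_r$. These are self-adjoint idempotents over
$\mathbb Z_{(p)}$. A product of $j$ distinct $e_i$ kills every tabloid with
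fewer than $j$ letters outside its first row. In particular, $Z\le r$ on
$V$. By symmetry, it remains to show that $\dim eV\ge(q-1)^rd_\nu$.

Choose one letter from each of $t_1,\ldots,t_r$. Identify $M^\nu$ with the
span of the $\lambda$-tabloids in which exactly these letters lie outside
the first row. Let $x$ belong to the Specht lattice of $\nu$. Then $x$ lies
in $\Ind(S^\nu_{\mathbb Q}\boxtimes\mathbb Q)$. By Pieri's rule, this module
is the sum of $S^\lambda_{\mathbb Q}$ and modules $S^\mu_{\mathbb Q}$ with
$\mu_1>n-r$, and $e$ kills the latter. By (F2), $ex$ lies in the Specht
lattice of $\lambda$.

Every nonidentity element of $\langle t_1,\ldots,t_r\rangle$ moves the chosen
set of letters. For $h=\prod t_i^{j_i}$ and $h'=\prod t_i^{j_i'}$ with all
exponents in $[q-1]$, it follows that
\[
 \inner{hex}{h'ey}
 =\inner xy\prod_{i=1}^r\bigl(\mathbf 1_{j_i=j_i'}-1/q\bigr).
\]
The matrix $(\mathbf 1_{j=j'}-1/q)$ of order $q-1$ has determinant $1/q$.
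The Gram matrix of the vectors $hex$ therefore has rank $(q-1)^rd_\nu$
modulo $p$. The images of these vectors in $V$ lie in $eV$, which proves the
claim.
\end{proof}

\subsection{The character estimate}
Put $\Lambda\coloneqq12\log(n/r)$.

\begin{lemma}\label{lem:orbits}
For $m\le n/r$, a Sylow $q$-subgroup of $S_m$ has at most $\Lambda^j$ orbits
on $j$-subsets.
\end{lemma}

\begin{proof}
Put $h\coloneqq\lfloor\log_qm\rfloor$. The letters are the leaves of at most
$(q-1)(h+1)$ complete $q$-ary trees of height at most $h$, and the group is
generated by the cyclic rotations of the children of a vertex.

List the leaves of a $j$-subset from left to right. For a leaf that is the
first one listed in its tree, record the tree. For any other leaf, record
the height of its last common ancestor with the preceding leaf, and the
difference between the positions of the two children leading to them. There
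are at most $(q-1)(2h+1)\le\Lambda$ possibilities for each leaf.

Working down from the roots, rotate so that the first occupied child of each
vertex becomes the leftmost child. This preserves the record, and the
resulting subset is determined by the record.
\end{proof}

Let $\Inv_r(g)$ be the number of $g$-invariant subsets of size at most $r$.

\begin{theorem}\label{thm:low}
Let $V$ be simple of level $r$, where $1\le r\le n/30$. For every
$p$-regular $g$,
\[
 R_V(g)\le\Bigl(C\,\frac rn\log^2\frac nr\Bigr)^r\Inv_r(g).
\]
\end{theorem}

\begin{proof}
After a sign twist, we may take $V=D^\lambda$ as above. By (F1) and Young's
rule, $\varphi_V$ is an integral combination of the characters of modules
$M^\kappa$ with $\kappa_1\ge n-r$. Count fixed tabloids according to the set
of letters outside the first row. This gives a function $\psi$ on
$p$-regular cycle types, vanishing in sizes greater than $r$, such that
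\begin{equation}\label{eq:polynomial}
 \varphi_V(g)=\sum_{X:\,gX=X}\psi(g|_X).
\end{equation}
By \eqref{eq:dimension}, it suffices to prove
$|\psi|\le(48\Lambda^2)^rd_\nu$.

Divide the last $n-3r-3$ letters into $r$ sets of size at most $n/r$. Let
$K_i$ be a Sylow $q$-subgroup of the symmetric group on the $i$th set, and
put $H\coloneqq K_1\times\cdots\times K_r$. By
Lemmas~\ref{lem:comparison} and~\ref{lem:orbits},
\[
 \dim V^H\le\dim I^H\le\binom{2r-1}r\Lambda^rd_\nu\le(4\Lambda)^rd_\nu.
\]
On functions of the same kind as $\psi$, define
\[
 (T_i\psi)(\sigma)\coloneqq\frac1{|K_i|}\sum_{h\in K_i}\ \sum_{Y:\,hY=Y}
 \psi(\sigma\sqcup h|_Y),
 \qquad
 \|\psi\|\coloneqq\max_\sigma\,(3\Lambda)^{|\sigma|}|\psi(\sigma)|.
\]
Here $Y$ runs over subsets of the $i$th set, and $|\sigma|$ is the size of
the cycle type. The term $Y=\varnothing$ is $\psi(\sigma)$. By Burnside's
lemma, the average number of $h$-invariant $j$-subsets is at most
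$\Lambda^j$. Hence
\[
 \|T_i\psi-\psi\|\le\sum_{j\ge1}3^{-j}\|\psi\|=\tfrac12\|\psi\|.
\]
For $\widetilde\psi\coloneqq T_1\cdots T_r\psi$, we conclude that
\begin{equation}\label{eq:inversion}
 \max|\psi|\le\|\psi\|\le2^r\|\widetilde\psi\|
 \le(6\Lambda)^r\max|\widetilde\psi|.
\end{equation}

Let $\sigma\in S_j$ be $p$-regular, where $j\le r$. Extend it to
$\widehat\sigma\in S_{3r+3}$ by cycles whose lengths exceed $r$ and are prime
to $p$. To do so, use one cycle if $p\nmid3r+3-j$. Otherwise use two, the
first having a length in $\{r+1,r+2\}$ that is prime to $p$. By
\eqref{eq:polynomial}, the Brauer character of the $S_{3r+3}$-module $V^H$ at
$\widehat\sigma$ is
\[
 \frac1{|H|}\sum_{h\in H}\varphi_V(\widehat\sigma h)
 =\sum_{X\subseteq[j]:\,\sigma X=X}\widetilde\psi(\sigma|_X).
\]
Its absolute value is at most $(4\Lambda)^rd_\nu$. M\"obius inversion over
the sets of cycles of $\sigma$ gives
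$|\widetilde\psi|\le(8\Lambda)^rd_\nu$. Now apply \eqref{eq:inversion}.
\end{proof}

\begin{corollary}\label{cor:low}
In Theorem~\ref{thm:low}, if $g$ has $f$ fixed points, then
\[
 R_V(g)\le\Bigl(C\log^2(n/r)\,\max\bigl\{f/n,\sqrt{r/n}\bigr\}\Bigr)^r.
\]
If $g$ has type $(d^{n/d})$, then
$R_V(g)\le\bigl(C\log^2(n/r)\,(r/n)^{1-1/d}\bigr)^r$.
\end{corollary}

\begin{proof}
If $g$ has $m_i$ cycles of length $i$ and $0<x\le1$, then
$\Inv_r(g)\le x^{-r}\exp(\sum_im_ix^i)$. Take
$1/x=\max\{f/r,\sqrt{n/r}\}$ in the first case and $x=(r/n)^{1/d}$ in the
second. In both cases the sum is at most $3r/2$.
\end{proof}

Since $\dim V\le n^r$, this proves the power savings stated in the
introduction, including \eqref{eq:intro-FL}.

\section{Fixed spaces}\label{sec:fixed}

Let $V$ be any simple $\kk S_n$-module of level $r\ge1$, where $n\ge5$.
Let $A_m$ be the alternating group on $[m]$, and put
$b_m\coloneqq\dim V^{A_m}/\dim V$. We bound $b_{\lfloor n/2\rfloor}$ from
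above in terms of $r$, and from below in terms of $\delta_3(V)$.

\subsection{A single \texorpdfstring{$3$}{3}-cycle}

\begin{lemma}\label{lem:alternating}
One has $b_{\lfloor n/2\rfloor}\le2e^{-r/648}$.
\end{lemma}

\begin{proof}
Choose a nonzero vector $v=(1-g_1)\cdots(1-g_\rho)v_0$, where the $g_i$ are
disjoint $3$-cycles and $\rho$ is maximal. We claim that $r\le3\rho$. This
is clear if $n=3\rho$. Otherwise, every $3$-cycle on the remaining letters
fixes $v$, so the $S_{n-3\rho}$-module generated by $v$ contains a trivial or
sign submodule. Then $V$ or $V\otimes\sgn$ is a quotient of
$M^{(n-3\rho,1^{3\rho})}$, and (F1) proves the claim.

Put $m\coloneqq\lfloor n/2\rfloor$ and $W\coloneqq\sum_{a\in A_m}(1-a)V$. By
self-duality, $\dim W=(1-b_m)\dim V$. If $x[m]$ contains the support of some
$g_i$, then $v\in xW$. Lemma~\ref{lem:averaging} with $U=\kk v$ shows that
$b_m$ is at most the probability $P$ that a uniform $m$-subset contains none
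of these $\rho$ supports.

Select each letter independently with probability $1/6$. By Markov's
inequality, the selected set has at most $m$ elements with probability at
least $1/2$. Since smaller sets are more likely to contain none of the
supports, $P/2\le(1-1/216)^\rho\le e^{-r/648}$.
\end{proof}

\begin{theorem}\label{thm:three-cycle}
In every characteristic, $\delta_3(V)\ge r/(12000\,n)$.
\end{theorem}

\begin{proof}
Put $\delta\coloneqq\delta_3(V)$. We may assume that $\delta\le1/200$. Let
$2\le m\le n/2$. The group $A_{m+1}$ is generated by $A_m$ and
$t\coloneqq(m-1,\,m,\,m+1)$. The space $U\coloneqq V^{A_{m-2}}$ contains
$V^{A_m}$ and is stable under the symmetric group on $\{m-1,\ldots,n\}$.
Corollary~\ref{cor:submodule} applies with $\theta\ge1/8$, so $U^t$ has
codimension at most $8\delta\dim U$ in $U$. Since
$V^{A_{m+1}}=V^{A_m}\cap U^t$, we obtain
\[
 b_{m+1}\ge b_m-8\delta\,b_{m-2},\qquad b_0=b_1=b_2=1.
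\]
It follows by induction that $b_{m+1}\ge(1-16\delta)b_m$. Indeed, the two
preceding instances give $b_{m-2}\le(1-16\delta)^{-2}b_m\le2b_m$. Thus
\[
 b_{\lfloor n/2\rfloor}\ge(1-16\delta)^{n/2}\ge e^{-16\delta n}.
\]
Lemma~\ref{lem:alternating} now gives $16\delta n\ge r/648-\log2$. Also
$\delta n\ge1$, because $V^{A_n}=0$ and $A_n$ is generated by $n-2$ cycles of
length $3$. Adding these inequalities gives $17\delta n\ge r/648$.
\end{proof}

\subsection{Commuting cycles}

\begin{proposition}\label{prop:commuting}
For $0\le j\le N$, one has $a_j\le\exp(-cjr/n)$.
\end{proposition}

\begin{proof}
Let $\varepsilon\le1/30$ be a small absolute constant, to be fixed below.

Suppose first that $r\le\varepsilon n$. After a sign twist, we may use the
notation of Section~\ref{sec:low}. Consider the summand of $I$ belonging to
the orbit of an $r$-subset $X$ under $\langle t_1,\ldots,t_N\rangle$. It is
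free over the group generated by those $t_i$ whose support meets $X$ in
exactly one letter. The corresponding coordinates $w_i$ are therefore
independent and uniform on this summand. Each contributes a factor
$(1+(q-1)/8)/q\le3/(2q)$ to the mean of $8^{-Z}$, and the other coordinates
contribute at most $1$. Summing over $X$ gives, for $0<x\le1$,
\[
 \sum_w8^{-Z(w)}\dim I_w
 \le d_\nu\,x^{-r}\bigl(1+\tfrac32x+32x^2\bigr)^N(1+x)^q.
\]
At $x=2r/(3N)$, this is at most $d_\nu(3eN/2r)^re^{Cr^2/n}$. We have
$\dim V_w\le\dim I_w$, while \eqref{eq:dimension} and Stirling's inequality
give
\[
 \dim V\ge d_\nu(2eN/r)^re^{-Cr^2/n}/(e\sqrt r).
\]
Thus the weight distribution of $V$ satisfies
\[
 \EE\,8^{-Z}\le e\sqrt r\,(3/4)^re^{C\varepsilon r}.
\]
Fix $\varepsilon$ so that this is at most $(4/5)^r$ for large $r$. For the
remaining bounded values of $r$, Lemma~\ref{lem:comparison} gives
$\PP(Z=r)\ge9^{-r}$. Hence $\EE\,8^{-Z}\le e^{-cr}$ for all
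$1\le r\le\varepsilon n$. By symmetry of the coordinates and Jensen's
inequality,
\[
 a_j\le\EE\,(1-j/N)^Z\le\EE\,(8^{-Z})^{j/(3N)}
 \le(\EE\,8^{-Z})^{j/(3N)}\le e^{-cjr/n}.
\]

Suppose now that $r>\varepsilon n$. A $3$-cycle is a product of two
$5$-cycles, so Theorem~\ref{thm:three-cycle} gives
$\delta\coloneqq\delta_q(V)\ge\varepsilon/24000$. For $i<N$, apply
Corollary~\ref{cor:submodule} to the fixed space of $t_1,\ldots,t_i$, with
$X$ the set of the other letters. Here $1-\theta\le q^2i/n$. Therefore
\[
 a_{i+1}\le(1-\delta+25i/n)\,a_i\le(1-\delta/2)\,a_i
 \qquad(i\le\delta n/50).
\]
It follows that
$a_j\le(1-\delta/2)^{\min\{j,\,\delta n/50\}}\le e^{-\delta^2j/100}$, as
required.
\end{proof}

\section{Uniform character estimates}\label{sec:main}

We first obtain a small saving for two kinds of permutations. We then reduce
an arbitrary permutation to many disjoint permutations of these kinds.

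\subsection{Elementary permutations}
Call $g\in S_n$ \emph{elementary} if it is an $n$-cycle, or if it has type
$(d^{qu})$ with $d\ge2$ and $u\ge1$.

\begin{proposition}\label{prop:elementary}
If $n$ is large, $V$ is simple and nonlinear, and $g$ is elementary and
$p$-regular, then $R_V(g)\le n^{-1/10}$.
\end{proposition}

\begin{proof}
For $r(V)\le\sqrt n$, use Corollary~\ref{cor:low}. We may therefore assume,
by Proposition~\ref{prop:commuting}, that $\PP(w=0)\le e^{-c\sqrt n}$.

Suppose that $g$ has type $(d^{qu})$. Identify the letters with
$[N]\times\mathbb Z/q$ so that $g$ acts on the first coordinate by a
permutation $\pi$ of type $(d^u)$. Let $t_i$ rotate
$\{i\}\times\mathbb Z/q$. Then $gt_ig^{-1}=t_{\pi(i)}$, so $g$ permutes the
weight spaces. Only the stable ones contribute to $\varphi_V(g)$. By
Lemma~\ref{lem:coincidence}, $R_V(g)\le C\log n/n$.

Suppose that $g=(1\,2\,\cdots\,n)$, and take
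$t_i=(q(i-1)+1,\ldots,qi)$. Put $J\coloneqq\lfloor N^{1/3}\rfloor$, and
consider the windows
\[
 w^{(j)}\coloneqq(w_{j+1},\ldots,w_{j+N-J})\qquad(0\le j<J).
\]
If two windows coincide, then for some $1\le d<J$ we have $w_{i+d}=w_i$ for
all $J\le i\le N-J$. By Lemma~\ref{lem:coincidence}, this has probability
$O(N^{-1/3})$.

For $\mathcal B\subseteq(\mathbb Z/q)^{N-J}$, let $f_j$ be the projection
onto the sum of the $V_w$ with $w^{(j)}\in\mathcal B$. Then
$f_j=g^{qj}f_0g^{-qj}$. An eigenvector of $g$ killed by $f_0$ is thus killed
by every $f_j$. Consequently, each eigenspace $W$ of $g$ satisfies
\[
 \frac{\dim W}{\dim V}\le\PP(w^{(0)}\in\mathcal B)
 +\PP(w^{(j)}\notin\mathcal B\text{ for all }j).
\]
Place each word in $\mathcal B$ independently with probability $J^{-1/2}$.
The mean of the right side is at most
\[
 J^{-1/2}+(1-J^{-1/2})^J+O(N^{-1/3})=O(n^{-1/6}).
\]
Since $g$ is conjugate to every generator of $\langle g\rangle$, its
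eigenvalues of order $d$ have a common multiplicity $m_d$. Hence
$\varphi_V(g)=\sum_{d\mid n}\mu(d)m_d$, where $\mu$ is the M\"obius function.
This sum has $n^{o(1)}$ terms, which completes the proof.
\end{proof}

\subsection{Cutting a cycle}
For a $\kk S_b$-module $E$, extend $\varphi_E$ by zero to the $p$-singular
classes, and let $\ch E$ be the Frobenius characteristic of this class
function. We write $p_j$ and $s_\lambda$ for the power-sum and Schur
functions. Choose a complex primitive $p$th root of unity $\zeta$ with
$|1-\zeta|\ge1$. For simple $E$, define
\[
 \Theta_b\coloneqq\sum_{i=0}^{b-1}(-\zeta)^is_{(b-i,1^i)},
 \qquad y(E)\coloneqq|\inner{\ch E}{\Theta_b}|.
\]
Up to normalization, the $\Theta_b$ are the Hall--Littlewood functions in
Ram's character formula for Hecke algebras \cite{Ram}.

\begin{lemma}\label{lem:cut}
Let $E$ be a simple $\kk S_b$-module.
\begin{enumerate}[label=\textup{(\roman*)}]
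\item If $p\nmid b$, then $y(E)$ is the absolute value of $\varphi_E$ at a
$b$-cycle.
\item If $b\ge4$ or $p\mid b$, then
\[
 y(E)\le\frac4b\sum_{\substack{1\le j<b\\p\nmid j}}\
 \sum_{F\boxtimes F'}y(F)\,y(F'),
\]
where $F\boxtimes F'$ runs over the composition factors of the restriction
of $E$ to $S_j\times S_{b-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The contents of $(b-i,1^i)$ are $-i,\ldots,b-i-1$. The corresponding powers
of $\zeta$ sum to $\zeta^{-i}(1-\zeta^b)/(1-\zeta)$, and for $p\nmid b$ this
sum determines $i$ modulo $p$. By (F3), all $i$ with
$\inner{\ch E}{s_{(b-i,1^i)}}\ne0$ are then congruent modulo $p$. Since
$p_b=\sum_i(-1)^is_{(b-i,1^i)}$, this proves (i).

Pieri's rule gives
\[
 1+(1-\zeta)\sum_{b\ge1}\Theta_bx^b
 =\frac{\sum_{j\ge0}s_{(j)}x^j}{\sum_{j\ge0}s_{(j)}(\zeta x)^j}
 =\exp\sum_{j\ge1}(1-\zeta^j)\frac{p_jx^j}j.
\]
Differentiating in $x$, we find
\[
 b\,\Theta_b=\frac{1-\zeta^b}{1-\zeta}\,p_b
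 +\sum_{j=1}^{b-1}(1-\zeta^j)\,p_j\Theta_{b-j}.
\]
Pair this identity with $\ch E$. The first term on the right vanishes if
$p\mid b$, and otherwise contributes at most $2y(E)$ in absolute value by
(i). The terms with $p\mid j$ vanish. Frobenius reciprocity gives
\[
 \inner{\ch E}{p_j\Theta_{b-j}}
 =\sum_{F\boxtimes F'}\inner{\ch F}{p_j}\inner{\ch F'}{\Theta_{b-j}}.
\]
Apply (i) to $F$, and use $|1-\zeta^j|\le2$. Since $b-2\ge b/2$ for $b\ge4$,
this proves (ii).
\end{proof}

Let $V$ be a $\kk S_n$-module. For a list $\alpha$ of positive integers with
sum $|\alpha|\le n$, put
\[
 Y(\alpha)\coloneqq\sum_E\prod_iy(E_i),
\]
where $E$ runs over the composition factors of the restriction of $V$ to
$\prod_iS_{\alpha_i}$.

\begin{lemma}\label{lem:iteration}
Let $L\ge4$, and suppose that the parts of $\alpha$ are prime to $p$. There
are nonnegative numbers $\omega(\beta)$, indexed by the refinements $\beta$
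of $\alpha$ whose parts are at most $L$ and prime to $p$, such that
\[
 Y(\alpha)\le\sum_\beta\omega(\beta)Y(\beta),
 \qquad
 \sum_\beta\omega(\beta)\,2^{k(\beta)}\le e^{400|\alpha|/L}.
\]
Only the parts of $\alpha$ exceeding $L$ are subdivided, and $k(\beta)$ is
the number of parts that they produce.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cut}(ii) repeatedly to every part that exceeds $L$ or
is divisible by $p$. This defines $\omega$ and gives the first inequality.

Let $W(b)$ be the sum of the coefficients obtained from a single part $b$,
each multiplied by $2$ for every final part. It suffices to prove
$W(b)\le e^{400b/L}/16$ for $b>L$. For $b\le L$ we have $W(b)\le16$, since
one cut of a multiple of $p$ produces two parts prime to $p$. By induction,
we may thus assume that $v(j)\coloneqq W(j)e^{-400j/L}$ is at most
$1/16+16e^{-400j/L}$ for all $j<b$. Then
\[
 v(b)\le\frac4b\sum_{j=1}^{b-1}v(j)v(b-j)
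 \le\frac1{64}+\frac8b\cdot\frac L{400}+1024e^{-400}<\frac1{16}.
 \qedhere
\]
\end{proof}

\subsection{Roichman's inequality}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $p$ be
prime, let $n\ge5$, and let $V$ be a simple $\kk S_n$-module of level $r$.
If $g\in S_n$ is $p$-regular and moves $s$ letters, then
\[
 |\varphi_V(g)|\le e^{-crs/n}\dim V.
\]
\end{theorem}

\begin{proof}
We may assume that $r\ge1$ and $g\ne1$. By
Proposition~\ref{prop:commuting}, there is an absolute $c_1\in(0,1]$ such
that $a_j\le e^{-6\gamma j}$, where $\gamma\coloneqq c_1r/n$. Let $K$ be a
large absolute constant, and put
\[
 L\coloneqq K/\gamma\ge K,\qquad L_0\coloneqq L^{1/8}.
\]
In the first three steps we assume that $s\ge100L$, and we prove
\begin{equation}\label{eq:large-support}
 R_V(g)\le e^{-s/L}.
\end{equation}

\emph{Step 1: many elementary blocks.}
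Let $B_1,B_2,\ldots$ be disjoint sets with $L_0\le|B_i|\le L$ and total size
at least $s/3$. Let $g_i\in S_{B_i}$ be elementary and $p$-regular. We claim
that
\begin{equation}\label{eq:blocks}
 \frac1{\dim V}\sum_E\prod_i|\varphi_{E_i}(g_i)|
 \le\bigl(2K^{-1/80}\bigr)^{s/(10L)},
\end{equation}
where $E$ runs over the composition factors for $\prod_iS_{B_i}$.

Group the sets greedily into $m\coloneqq\lceil s/(10L)\rceil$ disjoint
clusters, each covering between $L$ and $2L$ letters, and ignore any sets
left over. This is possible because $2Lm\le s/3$. For a factor $E$, let $J$
be the set of clusters in which every $E_i$ is linear. By
Proposition~\ref{prop:elementary},
\[
 \prod_i|\varphi_{E_i}(g_i)|\le K^{-(m-|J|)/80}\dim E.
\]
Since $\lfloor|B_i|/q\rfloor\ge|B_i|/6$, Lemma~\ref{lem:linear} shows that
the factors with a given $J$ have total dimension at most
$e^{-\gamma L|J|}\dim V=e^{-K|J|}\dim V$. Summing over $J$ bounds the left
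side of \eqref{eq:blocks} by $(K^{-1/80}+e^{-K})^m$, which proves the claim.

\emph{Step 2: short cycles.}
Suppose that the cycles of $g$ with lengths in $[2,L_0]$ cover at least
$s/2$ letters. Collect cycles of equal length into bundles of
$q\lceil L_0\rceil$ cycles. Each bundle has between $L_0$ and $10L_0^2\le L$
letters, and $g$ is elementary on it. At most $10L_0^3\le s/100$ letters
remain. Hence \eqref{eq:restriction} and \eqref{eq:blocks} give
\eqref{eq:large-support} when $K$ is large.

\emph{Step 3: long cycles.}
Otherwise, let $\alpha$ list the cycle lengths of $g$ that exceed $L_0$, so
that $s/2\le|\alpha|\le s$. By \eqref{eq:restriction} and
Lemma~\ref{lem:cut}(i), $|\varphi_V(g)|\le Y(\alpha)$. Apply
Lemma~\ref{lem:iteration}. The parts of each $\beta$ are prime to $p$, so
every factor $y(E_i)$ in $Y(\beta)$ is the absolute value of a Brauer
character at a full cycle. In particular, $y(E_i)\le\dim E_i$.

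If the parts of $\beta$ smaller than $L_0$ sum to at most $s/6$, bound their
factors by $\dim E_i$ and apply \eqref{eq:blocks} to the other parts. If
they sum to more, then $k(\beta)\ge s/(6L_0)$, and we use
$Y(\beta)\le\dim V$. Altogether,
\[
 R_V(g)\le e^{400s/L}
 \Bigl(\bigl(2K^{-1/80}\bigr)^{s/(10L)}+2^{-s/(6L_0)}\Bigr).
\]
Since $s/L_0\ge K^{7/8}s/L$, this gives \eqref{eq:large-support} when $K$ is
large. We now fix $K$.

\emph{Step 4: small support.}
We claim that there is an absolute $\kappa>0$ such that $R_E(h)\le1-\kappa$
whenever $m\ge5$, $E$ is a nonlinear simple $\kk S_m$-module, and
$h\in S_m\setminus\{1\}$ is $p$-regular, with no fixed points if $m>5$. For
large $m$, use \eqref{eq:large-support} when $r(E)\ge100K/c_1$, and
Corollary~\ref{cor:low} otherwise. For bounded $m$, there are only finitely
many Brauer character tables as $p$ varies. In each of them $R_E(h)<1$,
because $E$ is faithful and $S_m$ has trivial center.

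Suppose that $s<100L$. Restrict $V$ to the symmetric group on
$m\coloneqq\max\{s,5\}$ letters containing the support of $g$. As
$\lfloor m/q\rfloor\ge s/10$, Lemma~\ref{lem:linear} shows that the linear
factors make up a proportion at most $e^{-\gamma s/2}$ of $V$. Since
$\gamma s<100K$, we obtain
\[
 R_V(g)\le1-\kappa\bigl(1-e^{-\gamma s/2}\bigr)\le e^{-c\gamma s}.
\]
Together with \eqref{eq:large-support}, this proves the theorem.
\end{proof}

\subsection{Elements of order \texorpdfstring{$p$}{p}}

\begin{theorem}\label{thm:unipotent}
Let $n\ge5$, let $V$ be simple of level $r$, and let $g\in S_n$ have order
$p$ and move $s$ letters. Then $g$ has at most $e^{-crs/n}\dim V$ Jordan
blocks of size less than $p$ on $V$.
\end{theorem}

\begin{proof}
We may assume that $r\ge1$. If $s\le12$, then a $3$-cycle is a product of at
most $C$ conjugates of $g$. Theorem~\ref{thm:three-cycle} gives
$\dim V^g\le(1-cr/n)\dim V$, which suffices. Assume that $s>12$.

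Let $Z_j$ count the nonzero coordinates among $w_1,\ldots,w_j$. With
$x=2^{-1/2}$, Proposition~\ref{prop:commuting} gives
\begin{equation}\label{eq:moment}
 \EE\,2^{-Z_j/2}=\sum_{i=0}^j\binom ji(1-x)^ix^{j-i}a_i\le e^{-cjr/n}.
\end{equation}

Suppose that $g$ has at least $q$ cycles of length $p$. Arrange at least half
of them in $q$-tuples. As in Proposition~\ref{prop:elementary}, $g$ then
permutes some $j\ge s/10$ disjoint $q$-cycles without fixing any of them.
The weight spaces of these cycles that are not $g$-stable form a free
$\kk\langle g\rangle$-summand. A stable weight is constant on orbits of
length $p$. By the sign symmetry, stable weights have probability at most
$\EE\,2^{-Z_j/2}$. Now use \eqref{eq:moment}.

In the remaining case, $p\ge7$ and $g=g_1g_2$, where $g_1$ is a $p$-cycle
and $g_2$ is a disjoint $p$-cycle or the identity. The number of blocks of
size less than $p$ is the dimension of the Tate cohomology group
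$\widehat H^0(\langle g\rangle,V)$, so it is subadditive in exact sequences.
The composition factors for $S_p\times\langle g_2\rangle$ have the form
$E\boxtimes\kk$.

On each such $E$, the cycle $g_1$ has at most one block of size less than
$p$. Indeed, by the Green correspondence for a trivial-intersection Sylow
subgroup, the restriction of $E$ to the normalizer $C_p\rtimes C_{p-1}$ has
at most one nonprojective indecomposable summand. An indecomposable module
for this normalizer is a single Jordan block for $C_p$ \cite{Alperin}.

It remains to bound the composition length of $V$ over $S_p$. Put
$j\coloneqq\lfloor p/3\rfloor\ge s/10$. By the sign symmetry, every weight of
$E$ satisfies $2^{Z_j}\le\dim E$. Thus $1\le\sum_w2^{-Z_j(w)}\dim E_w$, and
the length is at most $\dim V\cdot\EE\,2^{-Z_j}$. Apply \eqref{eq:moment}
again.
\end{proof}

\section{Cyclic induction and tensor powers}\label{sec:applications}

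Let $\Phi_V$ be the ordinary character of the projective cover of the simple
module $V$. The $\Phi_V$ form a basis of the class functions supported on
$p$-regular elements, dual to the basis of irreducible Brauer characters
\cite[Chapter~2]{Navarro}.

\subsection{Projective positivity}
Suppose that $p\nmid n$. For a real function $\xi$ on the divisors of $n$,
put
\[
 F_n(\xi)\coloneqq\frac1n\sum_{d\mid n}\xi(d)\,p_d^{n/d},
 \qquad
 m_V(\xi)\coloneqq\frac1n\sum_{d\mid n}\xi(d)\,\varphi_V(g_d),
\]
where $g_d$ has type $(d^{n/d})$. Then $F_n(\xi)$ is the Frobenius
characteristic of $\sum_Vm_V(\xi)\Phi_V$. We call it \emph{$p$-positive} if
every $m_V(\xi)$ is nonnegative. This implies Schur positivity.

\begin{theorem}\label{thm:positivity}
Let $n$ be large and $p\nmid n$. Suppose that $\xi(1)=1$, that
$|\xi(2)|\le1$ if $n$ is even, and that $\sum_{d\mid n}|\xi(d)|\le n^{3/2}$.
For every simple $V$ of level $r\ge2$,
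\[
 \Bigl|\frac{n\,m_V(\xi)}{\dim V}-1\Bigr|
 \le\min\bigl\{n^{-1/3},\,n^{3/2}e^{-cr}\bigr\}.
\]
Consequently, $F_n(\xi)$ is $p$-positive if and only if it is
Schur-positive.
\end{theorem}

\begin{proof}
The left side is at most $\sum_{d>1}|\xi(d)|R_V(g_d)$, so
Theorem~\ref{thm:main} gives the second bound. For the first, we show that
$R_V(g_d)\le n^{-2+o(1)}$ for $d>1$, except that the bound is $n^{-1+o(1)}$
when $r=d=2$. For $r\in\{2,3\}$ this follows from Theorem~\ref{thm:low},
because $\Inv_r(g_d)\le n$, and $\Inv_r(g_d)=1$ when $d>r$. For
$4\le r\le\log^2n$ it follows from Corollary~\ref{cor:low}, and for larger
$r$ from Theorem~\ref{thm:main}. The sum is therefore at most
$n^{-1/2+o(1)}$.

Since $p\nmid n$, the simple modules of level at most $1$ are the reductions
of the Specht modules for $(n)$, $(n-1,1)$, $(2,1^{n-2})$, and $(1^n)$. For
these modules, $m_V(\xi)$ is a Schur coefficient of $F_n(\xi)$.
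\end{proof}

Let $c_d(j)$ be the Ramanujan sum. For $\xi(d)=c_d(j)$, the number
$m_V(\xi)$ is the multiplicity of the $j$th power of a primitive $n$th root
of unity as an eigenvalue of an $n$-cycle. Here
$\sum_{d\mid n}|\xi(d)|\le n$. The modules of level at most $1$ have
dimension less than $n$, so we obtain the following.

\begin{corollary}\label{cor:eigenvalues}
Let $n$ be large, let $p\nmid n$, and let $V$ be simple. Every $n$th root of
unity is an eigenvalue of an $n$-cycle on $V$ if and only if $\dim V\ge n$.
In that case, each multiplicity differs from $\dim V/n$ by at most
$n^{-4/3}\dim V$.
\end{corollary}

For a set $J$ of divisors of $n$, the Boolean sum $Q_{n,J}$ of \cite{Oh} is
$F_n(\xi)$ with $\xi(d)=\sum_{e\mid d,\,e\in J}e\mu(d/e)$. Oh proves that,
for nonempty $J$, it is Schur-positive exactly when
\begin{equation}\label{eq:boolean}
 1\in J,\qquad\text{and}\qquad
 n/2\in J\ \text{ whenever $n$ is even and $n\in J$.}
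\end{equation}
He also proves that
$R_n^{\mathrm{sq}}\coloneqq\sum_{d\mid n}c_d(n/d)^2p_d^{n/d}$ is
Schur-positive, and that $\sum_{d\mid n}c_d(n/d)^2\le n$
\cite[Sections~4 and~6]{Oh}. Let $\Lie_{n,\kk}^{(j)}$ be the $\kk S_n$-module
induced from the $j$th power of a faithful linear character of the group
generated by an $n$-cycle.

\begin{corollary}\label{cor:boolean}
Let $n$ be large and $p\nmid n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For nonempty $J$, the sum $Q_{n,J}$ is the Frobenius characteristic of
a projective $\mathbb Z_pS_n$-module if and only if \eqref{eq:boolean} holds.
\item The function $R_n^{\mathrm{sq}}$ is the Frobenius characteristic of a
projective $\mathbb Z_pS_n$-module.
\item For $a,b\mid n$, the module $\Lie_{n,\kk}^{(\gcd(a,b))}$ is isomorphic
to a direct summand of $\Lie_{n,\kk}^{(a)}\oplus\Lie_{n,\kk}^{(b)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
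When $1\in J$, the Boolean weight satisfies $\xi(1)=1$, $|\xi(2)|=1$, and
$\sum_{d\mid n}|\xi(d)|\le n^{1+o(1)}$. Thus Theorem~\ref{thm:positivity}
applies to $Q_{n,J}$, and it also applies to $R_n^{\mathrm{sq}}/n$. Both
$Q_{n,J}$ and $R_n^{\mathrm{sq}}$ have integral Schur coefficients
\cite[Sections~2 and~6]{Oh}. By (F1), their coefficients in the basis
$(\Phi_V)$ are integers as well. Each $\Phi_V$ is realized over
$\mathbb Z_p$, because $\mathbb F_p$ is a splitting field. This proves (i)
and (ii).

The modules in (iii) are projective, and the difference of the two
characteristics is $Q_{n,J}$ with $J=\{d:d\mid a\text{ or }d\mid b\}$
\cite[Section~8]{Oh}. This set satisfies \eqref{eq:boolean}. Projective
modules are determined by their characters, so (iii) follows from (i).
\end{proof}

\subsection{Tensor powers}
Diameters of McKay graphs of alternating groups in characteristic zero are
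bounded in \cite{LST}. Theorem~\ref{thm:main} gives a bound for symmetric
groups in every characteristic.

\begin{corollary}\label{cor:tensor}
Let $n\ge5$, let $V$ be simple of level $r\ge1$, and let
$k\ge C(n/r)\log n$. Every simple module $E$ is a composition factor of
$V^{\otimes k}$, with multiplicity
\[
 (1+\vartheta)\,\frac{\Phi_E(1)\,(\dim V)^k}{n!},\qquad|\vartheta|\le1/n.
\]
\end{corollary}

\begin{proof}
The multiplicity is $\frac1{n!}\sum_g\Phi_E(g)\varphi_V(g)^k$, summed over
$p$-regular $g$. At most $n^s$ permutations move exactly $s$ letters. Hence
$|\vartheta|\le\sum_{s\ge2}n^se^{-ckrs/n}\le1/n$ once $ckr/n\ge2\log n$.
\end{proof}

\section{Further questions}\label{sec:questions}

Since $\dim V\le n^{r(V)}$, Theorem~\ref{thm:main} gives
$|\varphi_V(g)|\le(\dim V)^{1-c/\log n}$ for every $p$-regular derangement
$g$. In characteristic zero the exponent is $1/2+o(1)$ \cite{LS}.
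Corollary~\ref{cor:low} gives that exponent for levels $n^{o(1)}$.

\begin{question}
Is there an absolute $c>0$ such that $|\varphi_V(g)|\le(\dim V)^{1-c}$ for
all $n\ge5$, all simple $V$, and all $p$-regular derangements $g$?
\end{question}

\begin{question}
Does Corollary~\ref{cor:eigenvalues} extend to $p\mid n$? More precisely, is
the restriction of a simple module $V$ with $\dim V\ge n$ to the group
generated by an $n$-cycle the sum of a free module and a module of dimension
$o(\dim V)$?
\end{question}

\begin{thebibliography}{99}
\bibitem{Alperin} J.~L. Alperin, \emph{Local representation theory},
Cambridge University Press, 1986.

\bibitem{AKS} A.~Ambainis, J.~Kempe, and O.~Sattath, \emph{A quantum
Lov\'asz local lemma}, J. ACM \textbf{59} (2012), Art.~24.

\bibitem{BJ} R.~M. Bryant and M.~Johnson, \emph{A modular version of
Klyachko's theorem on Lie representations of the general linear group},
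Math. Proc. Cambridge Philos. Soc. \textbf{153} (2012), 79--98.

\bibitem{FW} G.~Faltings and G.~W\"ustholz, \emph{Diophantine approximations
on projective spaces}, Invent. Math. \textbf{116} (1994), 109--138.

\bibitem{FS} V.~F\'eray and P.~\'Sniady, \emph{Asymptotics of characters of
symmetric groups related to Stanley character formula}, Ann. of Math.
\textbf{173} (2011), 887--906.

\bibitem{FL} S.~Fomin and N.~Lulov, \emph{On the number of rim hook
tableaux}, J. Math. Sci. \textbf{87} (1997), 4118--4123.

\bibitem{Hou} K.~Hou, \emph{A proof of Sundaram's bounded-interval higher Lie
positivity conjecture}, arXiv:2607.12749.

\bibitem{James} G.~D. James, \emph{The representation theory of the symmetric
groups}, Lecture Notes in Math. \textbf{682}, Springer, 1978.

\bibitem{James83} G.~D. James, \emph{On the minimal dimensions of irreducible
representations of symmetric groups}, Math. Proc. Cambridge Philos. Soc.
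\textbf{94} (1983), 417--424.

\bibitem{JK} G.~D. James and A.~Kerber, \emph{The representation theory of
the symmetric group}, Addison-Wesley, 1981.

\bibitem{KLT} A.~Kleshchev, M.~Larsen, and P.~H. Tiep, \emph{Level, rank, and
tensor growth of representations of symmetric groups}, preprint, 2022.

\bibitem{KMT} A.~Kleshchev, L.~Morotti, and P.~H. Tiep, \emph{Lower bounds
for dimensions of irreducible representations of symmetric groups}, Proc.
Amer. Math. Soc. \textbf{148} (2020), 457--470.

\bibitem{KZ} A.~Kleshchev and A.~Zalesski, \emph{Minimal polynomials of
elements of order $p$ in $p$-modular projective representations of
alternating groups}, Proc. Amer. Math. Soc. \textbf{132} (2004), 1605--1612.

\bibitem{Klyachko} A.~A. Klyachko, \emph{Lie elements in the tensor algebra},
Siberian Math. J. \textbf{15} (1974), 914--920.

\bibitem{LS} M.~Larsen and A.~Shalev, \emph{Characters of symmetric groups:
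sharp bounds and applications}, Invent. Math. \textbf{174} (2008), 645--687.

\bibitem{LST} M.~W. Liebeck, A.~Shalev, and P.~H. Tiep, \emph{McKay graphs
for alternating and classical groups}, Trans. Amer. Math. Soc. \textbf{374}
(2021), 5651--5676.

\bibitem{Navarro} G.~Navarro, \emph{Characters and blocks of finite groups},
Cambridge University Press, 1998.

\bibitem{Oh} Y.-T. Oh, \emph{The cyclic-induction Schur cone: Boolean sums,
Ramanujan-square positivity, and integral structure}, arXiv:2608.29757.

\bibitem{Ram} A.~Ram, \emph{A Frobenius formula for the characters of the
Hecke algebras}, Invent. Math. \textbf{106} (1991), 461--488.

\bibitem{Roichman} Y.~Roichman, \emph{Upper bound on the characters of the
symmetric groups}, Invent. Math. \textbf{125} (1996), 451--485.

\bibitem{SS} J.~Shareshian and S.~Sundaram, \emph{Ramanujan sums and
rectangular power sums}, J. Ramanujan Math. Soc. \textbf{39} (2024).

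\bibitem{Sundaram} S.~Sundaram, \emph{Prime power variations of higher
$\Lie_n$ modules}, J. Combin. Theory Ser. A \textbf{184} (2021), 105512.

\bibitem{Swanson} J.~P. Swanson, \emph{On the existence of tableaux with
given modular major index}, Algebr. Comb. \textbf{1} (2018), 3--21.
\end{thebibliography}
\end{document}
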